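\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\square}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Lbb}{\mathbb{L}}
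\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{v-descent for affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that descent for solid modules in rigid geometry requires surjectivity rather than flatness. A Banach algebra whose spectrum surjects onto that of an affinoid algebra $A$ is descendable over $A$, with index bounded in terms of $A$ alone. A morphism $A_{\sq}\to B_{\sq}$ with $B$ affinoid satisfies descent if and only if it is surjective on spectra. This criterion extends to all Banach algebras $B$ exactly when the residue field of the ground field is algebraic over a finite field.
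\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to determine which covers of an affinoid space satisfy descent for solid modules. Fix a complete non-archimedean field $K$, with valuation ring $\Ocal_K$, residue field $k$ and pseudo-uniformizer $\pi$. Faithfully flat descent over $K$ was proved by Bosch--G\"ortz \cite{BG98} for coherent sheaves and by Mathew \cite{Mat22} for almost perfect complexes. Mikami extended it to the solid modules of Clausen--Scholze.

\begin{theorem}[\cite{Mik22,Mik23}]\label{thm:flat}
If $A\to B$ is a faithfully flat morphism of animated affinoid $K$-algebras, with derived tensor powers $B^{n/A}$, then the functor
\begin{equation}\label{eq:descent}
\Dcal(A_{\sq})\longrightarrow\varprojlim_{[n]\in\Delta}\Dcal((B^{(n+1)/A})_{\sq})
\end{equation}
is an equivalence.
\end{theorem}

Descent fails if some point is not in the image, because scalar extension kills its residue field. The largest class for which one can hope for descent is therefore the following.

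\begin{definition}
A \textit{cover} of an affinoid $K$-algebra $A$ is a Banach $A$-algebra $B$ such that $\mfrak B\neq B$ for every maximal ideal $\mfrak\subset A$.
\end{definition}

Equivalently, the map of Berkovich spectra is surjective (an arc-cover), or the map $\Spa(B,B^\circ)\to\Spa(A,A^\circ)$ is surjective (a v-cover). Examples are surjections of affinoid spaces, perfectoid covers of singular affinoids, and the algebra of all bounded functions on $\Max A$.

\subsection{Covers by Banach algebras}
Scalar extension along $A_{\sq}\to B_{\sq}$ consists of tensoring with the algebra $B$ and then completing with respect to $B^\circ$. Our first theorem concerns the tensor product.

\begin{theorem}\label{thm:A}
For every affinoid $K$-algebra $A$ there is an integer $N$ with the following property. For every cover $B$ of $A$ and every subring $A^+\subset A^\circ$, the morphism $(A,A^+)_{\sq}\to(B,A^+)_{\sq}$ is descendable of index $\leq N$. For $A=K\langle x_1,\dots,x_d\rangle$ one can take $N=d+2$. If $K$ is discretely valued, the optimal value for this algebra is $N=d+1$.
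\end{theorem}

In particular, nuclear modules and perfect complexes descend along the derived \v{C}ech nerve of every cover (Corollary \ref{cor:nuc}).

For the polydisc, we resolve $\Ocal^+$ by a Godement resolution built from points of $B$. A vanishing theorem of Bartenwerfer and van der Put, together with a bound on injective dimension, shows that $A$ is a retract of a finite part of the resolution. The general case follows by Noetherian induction. We use neither resolution of singularities nor perfectoid spaces.

The algebraic model is the theorem of Bhatt--Scholze that h-covers of Noetherian schemes are descendable \cite[\S11]{BS17}. For proper birational covers of a quasi-excellent scheme, Diembeck \cite{Die26} bounds the index uniformly. Related uniformity results are proved in \cite{MMRS25}.

\subsection{Covers of finite type}
Our second theorem removes flatness from Theorem \ref{thm:flat}.

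\begin{theorem}\label{thm:B}
Let $A\to B$ be a morphism of animated affinoid $K$-algebras, with $A$ truncated. The following are equivalent:
\begin{enumerate}
\item The map $\Max\pi_0B\to\Max\pi_0A$ is surjective.
\item The functor $-\otimes^{\Lbb}_{A_{\sq}}B_{\sq}$ is conservative.
\item The functor \eqref{eq:descent} is an equivalence.
\item The morphism $A_{\sq}\to B_{\sq}$ is descendable.
\end{enumerate}
\end{theorem}

Some hypothesis on $A$ is needed. In characteristic $0$, let $A$ be free on a class $u$ in $\pi_2$. Then scalar extension along $A\to K$ kills $A[u^{-1}]$.

The main point is conservativity. We prove it by induction on the fiber dimension of a formal model, alternating the d\'evissage of Raynaud--Gruson \cite{RG71} with local blow-ups. Ducros \cite{Duc21} uses a similar alternation to flatten morphisms of Berkovich spaces.

\subsection{v-descent}
For a general cover $B$, descent along $A_{\sq}\to B_{\sq}$ turns out to depend on the ground field.

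\begin{theorem}\label{thm:C}\leavevmode
\begin{enumerate}
\item Suppose that $k$ is algebraic over a finite field, as for $K=\mathbb{Q}_p$, $\mathbb{C}_p$ or $\mathbb{F}_p((t))$. Let $A$ be an affinoid $K$-algebra and $B$ a Banach $A$-algebra. Then $A_{\sq}\to B_{\sq}$ satisfies descent if and only if $B$ is a cover. In that case it satisfies descent after every base change.
\item For every other field $K$, scalar extension along $A_{\sq}\to B_{\sq}$ is not conservative for the cover
$$A=K\langle x\rangle\longrightarrow B=K\langle x^{\pm1}\rangle\times\Ocal_K[[x]][1/\pi].$$
\end{enumerate}
\end{theorem}

The closest earlier results are the v-descent theorems over perfectoid bases of Mann \cite{Mann22} and Ansch\"utz--Mann \cite{AM24}. Ansch\"utz and Mann replace the compact generators of the solid category by their $\pi$-adic completions, and deduce descent from bounds modulo $\pi^n$ that are independent of $n$. We borrow this last idea in the proof of (1). Part (2) shows that the uncompleted category can fail to satisfy descent even on the unit disc.

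\subsection*{Outline of the paper}
Section 2 recalls facts on solid modules and sets up two numerical measures of descent. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections 3, 4 and 5 respectively.

\subsection*{Convention}
\begin{itemize}
\item We use light condensed mathematics and the terminology of \cite{Mik23}. Analytic rings are animated and lie over $\Zbb_{\sq}$, so their derived $\infty$-categories are compactly generated. Complexes are indexed cohomologically.
\item Banach algebras are commutative static $K$-algebras, and maps between them are continuous. Affinoid algebras are topologically of finite type. For a Banach algebra $B$, we write $\Mcal(B)$ for the Berkovich spectrum and $B_{\sq}$ for $(B,B^\circ)_{\sq}$. We write $c_0(I,B)$ for the module of families in $B$ indexed by $I$ and tending to $0$.
\item A morphism of analytic rings is \textit{induced} if its target has the analytic ring structure induced from its source.
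\item A morphism \textit{satisfies descent} if $\Dcal(-)$ takes its \v{C}ech nerve, formed in analytic animated rings, to a limit diagram.
\item For a complex $M$, the quotient $M/\pi^n$ and $\pi$-adic completeness are meant in the derived sense.
\item An \textit{$n$-fold extension} of objects of some class is an object with a finite filtration having $n$ graded pieces, all in that class.
\end{itemize}

\section{Preliminaries on descent}

We will use the following facts.

\smallskip\noindent
(S1) Let $A$ be a solid animated ring and $a\in\pi_0A(\ast)$. The cofiber $E_a$ of $1-au$ acting on $\Zbb[[u]]\otimes^{\Lbb}_{\Zbb_{\sq}}A$ is an idempotent $A$-algebra. A solid $A$-module $M$ is $\Zbb[a]_{\sq}$-complete if and only if $R\intHom_A(E_a,M)=0$, and the completion functor is
$$L_a=R\intHom_A(\fib(A\to E_a),-).$$
The completion $L_{A^+}$ for $(A,A^+)_{\sq}$ is the filtered colimit of the finite composites of the $L_a$ with $a\in A^+$. For a complete f-adic ring $A$ and $A^+\subset A^\circ$, the analytic ring $(A,A^+)_{\sq}$ determines, and is determined by, the integral closure of $A^++A^{\circ\circ}$. See \cite[Lecture VIII]{CM} and \cite[\S3, especially Propositions 3.32 and 3.34]{And21}. In particular, $A_{\sq}\to B_{\sq}$ is induced for a finite morphism of affinoid algebras.

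\smallskip\noindent
(S2) Let $R$ be a $t$-adically complete ring in which $t$ is a non-zero-divisor. If $M,M'\in\Dcal((R,R^+)_{\sq})$ are bounded above and $t$-adically complete, and $M'/t$ is discrete, then their tensor product is $t$-adically complete \cite[Proposition 2.12.10]{Mann22}. In particular, $c_0(I,A)\otimes^{\Lbb}_{(A,\Zbb)_{\sq}}B\simeq c_0(I,B)$ for a map $A\to B$ of Banach algebras.

\smallskip\noindent
(S3) Call an analytic ring $(A,A^+)_{\sq}$ a \textit{nuclear pair} if $A$ is a $K$-algebra that is nuclear over $(K,\Zbb)_{\sq}$. Banach algebras and animated affinoid algebras give examples. A morphism $f$ of nuclear pairs is steady, that is, $f^*$ satisfies base change. This is shown by the proof of \cite[Proposition 3.24]{Mik23}.

Moreover, $f_*f^*$ commutes with $R\intHom(P,-)$ for every compact $P$. Indeed, it suffices to treat the functors $R\intHom_{\Zbb}(\Zbb_{\sq}[S],-)$. These commute with tensoring by a nuclear algebra \cite[Lemmas 3.6 and 3.12]{Mik23}, with each $L_a$, and with filtered colimits.

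\smallskip
A morphism $M\to M'$ is \textit{phantom} if its composite with every map from a compact object to $M$ is zero. Colimit-preserving functors between compactly generated stable $\infty$-categories preserve phantom maps, as one sees by writing $M$ as a filtered colimit of compact objects.

\begin{definition}
For a morphism $f\colon\Acal\to\Bcal$ of analytic rings, put $\Kcal_f=\fib(\id\to f_*f^*)$, and let $\epsilon^n_M\colon\Kcal_f^nM\to M$ be the natural map. The \textit{level} (resp.\ \textit{weak level}) of $M\in\Dcal(\Acal)$ is the least $n\geq1$ for which $\epsilon_M^n$ is zero (resp.\ phantom), or $\infty$ if there is none. We write $e(f)$ (resp.\ $w(f)$) for its supremum over all $M$.
\end{definition}

A steady morphism $f$ is descendable of index $\leq n$ if $\Kcal_f^n\to\id$ vanishes as a map of enriched functors \cite[Definition 2.6.7]{Mann22}. If $f$ is induced, then $\Kcal_f$ is the tensor product with $\fib(\underline{\Acal}\to\underline{\Bcal})$. In that case $e(f)$ equals both the level of $\underline{\Acal}$ and the index of descendability, and we recover the notion of \cite{Mat16,BS17}. The invariant $w$ plays the role of weak descendability in \cite{Mann22}. The arguments in this section are variants of standard ones from these papers.

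\begin{lemma}\label{lem:level}\leavevmode
\begin{enumerate}
\item Level and weak level are subadditive in fiber sequences.
\item An object has level $\leq n$ if and only if it is a retract of an $n$-fold extension of objects of the form $f_*M'$.
\item A composite $M_n\to\dots\to M_0$ of $n$ maps killed by $f^*$ factors through $\epsilon^n_{M_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M'\to M\to M''$ be a fiber sequence whose outer terms have levels $a$ and $b$. By naturality, $\epsilon^b_M$ factors through $M'$. Then $\epsilon_M^{a+b}$ factors through $\epsilon^a_{M'}=0$.

For weak levels, take a map $P\to\Kcal_f^{a+b}M$ with $P$ compact. As $\Kcal_f$ preserves colimits, it factors through $\Kcal_f^aP'$ for some $P'\to\Kcal_f^bM$ with $P'$ compact. The map $P'\to M$ lifts to $M'$. So $P\to M$ factors through the phantom map $\epsilon^a_{M'}$.

(2) The unit map of $f_*M'$ has a retraction, so $f_*M'$ has level $1$. With (1), this gives one implication. For the other, $\cofib(\epsilon^n_M)$ is an $n$-fold extension of the objects $f_*f^*\Kcal_f^iM$ for $0\leq i<n$.

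(3) Each $M_{i+1}\to M_i$ lifts to $\Kcal_fM_i$. Compose these lifts.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $\iota$ be $e$ or $w$.
\begin{enumerate}
\item We have $\iota(f)\leq\iota(gf)\leq\iota(f)\iota(g)$ and $\iota(f_1\times f_2)=\max(\iota(f_1),\iota(f_2))$.
\item Let $f'$ be a base change of $f$. If $f$ is induced, then $e(f')\leq e(f)$. If $f$ and $f'$ are morphisms of nuclear pairs, then $w(f')\leq w(f)$.
\item Let $\Ccal$ be an analytic ring with underlying ring $C$. If $C$ is $d$-truncated, the induced morphism to $\pi_0C$ has $\iota\leq d+1$. If $C$ is static and $a_1\cdots a_r=0$ in $C(\ast)$, the induced morphism to $\prod_jC/a_jC$ has $\iota\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claim about products is clear. The map $\Kcal_f\to\Kcal_{gf}$ over $\id$ gives the first inequality. For the second, let $n=\iota(f)$ and $m=\iota(g)$. The natural map $\Kcal_{gf}f_*\to f_*\Kcal_g$ shows that every $f_*M'$ has (weak) level $\leq m$ for $gf$. Hence $M_n=\cofib(\Kcal_f^nM\to M)$ has (weak) level $\leq nm$ for $gf$. The map $M\to M_n$ has a retraction if $\iota=e$, and is injective on maps from compact objects if $\iota=w$. In either case the bound passes to $M$.

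(2) The first claim holds because scalar extension is symmetric monoidal. For the second, let $n=w(f)$. By steadiness, $\Kcal_{f'}^nM\to M$ is zero on $H^0((-)(\ast))$ for every $M$. Apply this to $R\intHom(P,M)$ with $P$ compact, and use (S3).

(3) Apply Lemma \ref{lem:level}(2) to the Postnikov filtration of $C$, and to its filtration by the ideals $a_1\cdots a_jC$.
\end{proof}

\begin{proposition}\label{prop:descent}
A steady morphism $f\colon\Acal\to\Bcal$ with $w(f)<\infty$ satisfies descent after every base change.
\end{proposition}

\begin{proof}
Let $N=w(f)$, and let $h$ be the base change of $f$ along $g\colon\Acal\to\Acal'$. Call a map in $\Dcal(\Acal')$ \textit{negligible} if $g_*$ takes it to a phantom map. We have $g_*h_*h^*\simeq f_*f^*g_*$. Hence the maps $\Kcal_h^NM\to M$ are negligible, and $h_*h^*$ preserves negligible maps. If $h^*M=0$, then $\id_M$ is negligible, so $M=0$. By steadiness and \cite[Corollary 4.7.5.3]{HA}, it remains to show that $h^*$ preserves the totalization of every cosimplicial object $M^\bullet$ for which $h^*M^\bullet$ is split.

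For $m\geq n$, put $F_{m,n}=\fib(\Tot_mM^\bullet\to\Tot_nM^\bullet)$, and put $F_n=\varprojlim_mF_{m,n}$. The $\Tot$-tower of a split cosimplicial object is the sum of a constant tower and a tower with zero transition maps. Therefore $h^*$ kills $F_{m+2,n+2}\to F_{m,n}$. By Lemma \ref{lem:level}(3), $F_{m+2N,n+2N}\to F_{m,n}$ is negligible. The Milnor sequence for maps out of a compact object then shows that $F_{n+4N}\to F_n$ is negligible. So is its image under $h_*h^*$, whence $\varprojlim_nh^*F_n=0$. This says that $h^*\Tot M^\bullet\simeq\Tot h^*M^\bullet$.
\end{proof}

\section{Descendability of covers by Banach algebras}

\begin{lemma}\label{lem:cover}
Let $B$ be a Banach algebra over an affinoid algebra $A$. The set of $\mfrak\in\Max A$ with $\mfrak B\neq B$ is closed for the canonical topology. The following are equivalent: $B$ is a cover; $\Mcal(B)\to\Mcal(A)$ is surjective; $\Spa(B,B^\circ)\to\Spa(A,A^\circ)$ is surjective. Covers are stable under completed base change and finite completed tensor products.
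\end{lemma}

\begin{proof}
A proper ideal of $B$ has proper closure, and a non-zero Banach algebra has non-empty spectrum. So $\mfrak B\neq B$ if and only if $\mfrak$ lies in the image of $\Mcal(B)$, which is compact. The image of $\Spa(B,B^\circ)$ is closed for the constructible topology. The equivalences follow because $\Max A$ is dense in $\Mcal(A)$ \cite[Proposition 2.1.15]{Ber90} and constructibly dense in $\Spa(A,A^\circ)$ \cite[\S4]{Hub93}. The last claim holds because a completed tensor product of non-zero Banach spaces over a field is non-zero.
\end{proof}

\begin{notation}
For a cover $B$ of $A$, put
$$e(B/A)=e\bigl((A,\Zbb)_{\sq}\to(B,\Zbb)_{\sq}\bigr),\qquad w(B/A)=w(A_{\sq}\to B_{\sq}).$$
Let $e(A)$ and $w(A)$ be the suprema over all covers. We also put
$$R=\Ocal_K[x_1,\dots,x_d],\quad T_0=\Ocal_K\langle x_1,\dots,x_d\rangle,\quad T=T_0[1/\pi],\quad X=\Spa(T,T_0).$$
Set $\delta=0$ if $K$ is discretely valued, and $\delta=1$ otherwise.
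\end{notation}

Let $\Ocal^{\circ\circ}_X$ be the sheaf of functions that locally have supremum norm $<1$. Bartenwerfer and van der Put proved that $H^i(X,\Ocal_X^{\circ\circ})=0$ for all $i>0$; see \cite[Theorem 3.15]{vdP82} or \cite[\S1]{KST}. Multiplication by $\pi$ maps $\Ocal_X^+$ to $\Ocal_X^{\circ\circ}$. It therefore defines a $T_0$-linear map of complexes
\begin{equation}\label{eq:rho}
\rho\colon R\Gamma(X,\Ocal_X^+)\longrightarrow T^{\circ\circ}\subset T_0,\qquad\rho(1)=\pi.
\end{equation}
Here and in the next lemma, rings and modules carry no topology.

\begin{lemma}\label{lem:ext}
If $M$ is a complex of $T_0$-modules with $M/\pi\in\Dcal^{\geq0}$, then $R\Hom_{T_0}(M,T_0)\in\Dcal^{\leq d+\delta}$.
\end{lemma}

\begin{proof}
The map $M\otimes_R^{\Lbb}T_0\to M$ is an equivalence modulo $\pi$, and $T_0$ is complete. So $R\Hom_{T_0}(M,T_0)\simeq R\Hom_R(M,T_0)$. By the Koszul resolution of the diagonal of $R$, this complex is built from copies of $R\Hom_{\Ocal_K}(M,T_0)[-i]$ with $0\leq i\leq d$. Completeness also gives $T_0\simeq R\Hom_{\Ocal_K}(K/\Ocal_K,T/T_0)$. Thus
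$$R\Hom_{\Ocal_K}(M,T_0)\simeq R\Hom_{\Ocal_K}\bigl(\varinjlim_nM/\pi^n,\ T/T_0\bigr).$$
The colimit lies in $\Dcal^{\geq0}$. So it suffices to show that the divisible module $T/T_0$ has injective dimension $\leq\delta$. This is clear if $\delta=0$. In general, an ideal $J\subset\Ocal_K$ is the union of an increasing sequence of principal ideals. Hence $\Ext^2(\Ocal_K/J,T/T_0)=\Ext^1(J,T/T_0)$ is the $\varprojlim^1$ of a tower of surjections, and vanishes.
\end{proof}

\begin{proposition}\label{prop:tate}
We have $e(T)\leq d+\delta+1$.
\end{proposition}

\begin{proof}
Let $B$ be a cover of $T$. Take a ring of definition $B_1\subset B$ containing the image of $T_0$. The sum $B_0$ of this image and $\pi B_1$ is again a ring of definition.

For each $x\in X$, choose a point of $\Mcal(B)$ above the rank one generization of $x$, with completed residue field $H_x$. Choose a valuation ring $W_x\subset H_x^\circ$ of $H_x$ extending the valuation ring $\kappa(x)^+$ of $x$. It contains $H_x^{\circ\circ}$, so we have a $T_0$-algebra map $B_0\to W_x$. The stalk $\Ocal^+_{X,x}$ is $\pi$-torsion-free, and the map $\Ocal^+_{X,x}/\pi=\kappa(x)^+/\pi\to W_x/\pi$ is faithfully flat.

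Let $i_x$ be the inclusion of the point $x$. For a complex $F$ of $\Ocal_X^+$-modules, put
$$G(F)=\prod_{x\in X}i_{x*}\bigl(F_x\otimes^{\Lbb}_{\Ocal^+_{X,x}}W_x\bigr),\qquad Q(F)=\cofib(F\to G(F)).$$
For an open subset $U$, we have $R\Gamma(U,G(F))=\prod_{x\in U}F_x\otimes^{\Lbb}W_x$, which is a complex of $B_0$-modules. Suppose that $F/\pi$ is static. By this formula and faithful flatness, $G(F)/\pi$ is static and $F/\pi\to G(F)/\pi$ is injective. So $Q(F)/\pi$ is static.

Let $n=d+\delta+1$ and $M=R\Gamma(X,Q^n\Ocal_X^+)$. By the above, $M/\pi\in\Dcal^{\geq0}$. There is a fiber sequence
$$M[-n]\longrightarrow R\Gamma(X,\Ocal_X^+)\longrightarrow C,$$
where $C$ is an $n$-fold extension of complexes of $B_0$-modules. By Lemma \ref{lem:ext}, $\Hom(M[-n],T_0)=0$, so $\rho$ factors through $C$. We obtain maps $T_0\to C\to T_0$ whose composite is $\pi$.

Now apply the exact functor $M'\mapsto(R\varprojlim_mM'/\pi^m)[1/\pi]$ to $\Dcal((T,\Zbb)_{\sq})$, where each $M'/\pi^m$ is viewed as a discrete condensed module. It takes $T_0$ to $T$, and complexes of $B_0$-modules to solid $B$-modules. So $T$ is a retract of an $n$-fold extension of $B$-modules, and Lemma \ref{lem:level}(2) applies.
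\end{proof}

\begin{proposition}\label{prop:devissage}
Let $\iota$ be $e$ or $w$. If $\iota$ is finite on all Tate algebras over $K$, then it is finite on all affinoid $K$-algebras.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:rules} throughout. By Noetherian induction, we may assume that $A\neq0$ and that $\iota$ is finite on all proper quotients of $A$. Let $B$ be a cover of $A$. Suppose that $a_1a_2=0$ with $a_1,a_2\neq0$. The composite
$$A\to A/a_1A\times A/a_2A\to B/\overline{a_1B}\times B/\overline{a_2B}$$
factors through $B$, so $\iota(B/A)\leq2\max_j\iota(A/a_jA)$. We may therefore assume that $A$ is a domain.

We make the following choices independently of $B$. Take a Noether normalization $T\subset A$, generators $y_1,\dots,y_m$ of the $T$-algebra $A$, and monic polynomials $P_i$ over $T$ with $P_i(y_i)=0$. Put
$$D=T[Y_1,\dots,Y_m]/(P_1(Y_1),\dots,P_m(Y_m)),\qquad r=\prod_i\deg P_i.$$
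The kernel $\pfrak$ of $D\to A$ lies over $(0)\subset T$, so it is a minimal prime. Choose $c\in D\setminus\pfrak$ lying in all the other minimal primes. Choose a non-zero finite free $T$-algebra $T'$ over which $P_i(Y)=\prod_j(Y-a_{ij})$ for all $i$. Each tuple $\sigma=(j_1,\dots,j_m)$ defines a map $\phi_\sigma\colon D\to T'$ by $Y_i\mapsto a_{ij_i}$.

The algebra $\widetilde B=B\times D/cD$ is a cover of $D$. Let $B'$ be the completed tensor product over $T'$ of the algebras $\widetilde B\hotimes_{D,\phi_\sigma}T'$ for all $\sigma$. It is a cover of $T$, and each $\phi_\sigma\colon D\to B'$ extends to a map $\psi_\sigma\colon\widetilde B\to B'$.

Put $C=A\otimes^{\Lbb}_TB'$, and let $C_\sigma$ be the quotient of the condensed ring $\pi_0C$ by the elements $y_i-a_{ij_i}$. If $\iota=w$, we give these rings the analytic structure induced from $B'_{\sq}$. The $T$-module $A$ has a resolution of length $\leq d$ by finite projective modules, so $C$ is nuclear and $d$-truncated. Hence the three maps
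$$A\longrightarrow C\longrightarrow\pi_0C\longrightarrow\prod_\sigma C_\sigma$$
have $\iota$ at most $\iota(T)$, $d+1$ and $r$, respectively. For the last bound we apply Lemma \ref{lem:rules}(3) once for each $i$.

The two maps $D\to C_\sigma$ given by $D\to A$ and by $\phi_\sigma$ agree. So $\psi_\sigma$ induces an $A$-algebra map
$$B\times A/cA=\widetilde B/\pfrak\widetilde B\longrightarrow C_\sigma.$$
If $\iota=w$, it respects the analytic structures: $\psi_\sigma$ preserves power-bounded elements, and $(A/cA)_{\sq}$ is induced from $T_{\sq}$. Thus $A\to B\times A/cA$ has $\iota\leq(d+1)r\,\iota(T)$. Its composite with $B\times A/cA\to B\times B/\overline{cB}$ factors through $B$. We conclude that
$$\iota(B/A)\leq(d+1)\,r\,\iota(T)\,\iota(A/cA).$$
The right side is finite because $c\neq0$ in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:tate} and \ref{prop:devissage} give the upper bounds for $A^+=\Zbb$. The general case follows by base change. The lower bound is Remark \ref{rem:sharp} below.
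\end{proof}

\begin{corollary}\label{cor:nuc}
For every cover $B$ of an affinoid algebra $A$, we have
$$\Dcal((A,\Zbb)_{\sq})\simeq\varprojlim_{[n]\in\Delta}\Dcal((B^{(n+1)/A},\Zbb)_{\sq}).$$
This restricts to equivalences on nuclear objects and on perfect complexes.
\end{corollary}

\begin{proof}
The equivalence follows from Proposition \ref{prop:descent}. Both subcategories are preserved by scalar extension. Let $I=\fib(A\to B)$, which is nuclear. Every $M$ is a retract of a finite extension of the objects $I^{\otimes i}\otimes M\otimes B$. If $M\otimes B$ is nuclear over $B$, these are nuclear over $A$ \cite[Lemma 3.12]{Mik23}, and hence so is $M$. If $M\otimes B$ is perfect, then $M$ is dualizable by descent, hence perfect by \cite[\S5]{And21}.
\end{proof}

The index also controls an elementary division problem, which gives the lower bound.

\begin{corollary}\label{cor:division}
Fix a Banach algebra norm on an affinoid algebra $A$, and let $N\geq e(A)$. There is a constant $\gamma$ with the following property. If $f_1,\dots,f_r,g\in A$ have norm $\leq1$ and $|g|\leq\max_i|f_i|$ on $\Max A$, then $g^N=\sum_ih_if_i$ with $\|h_i\|\leq\gamma$.
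\end{corollary}

\begin{proof}
Otherwise, for each $m\geq0$ choose $(f^{(m)},g_m)$ for which $\gamma=|\pi|^{-m}$ fails. Let $M$ be the termwise $c_0$-sum of the Koszul complexes of the sequences $f^{(m)}$. The $g_m$ define an endomorphism $g$ of $M$.

Let $B$ be the cover consisting of the bounded elements of $\prod_{\mfrak}A/\mfrak$. In $B$ we can write $g_m=\sum_ib_i^{(m)}f_i^{(m)}$ with $\|b_i^{(m)}\|\leq1$. By (S2), these coefficients give a null-homotopy of $g$ on $M\otimes B$. By Lemma \ref{lem:level}(3), $g^N=0$ on $M$. Evaluating on $(\pi^m)_m\in M^0$, we get $\pi^mg_m^N=\sum_ih_i^{(m)}f_i^{(m)}$ with $\max_i\|h_i^{(m)}\|\to0$. For large $m$ this contradicts our choice.
\end{proof}

\begin{remark}\label{rem:sharp}
In $T$, take $g=\pi^mx_1\cdots x_d$ and $f=(\pi^{m(d+1)},x_1^{d+1},\dots,x_d^{d+1})$. In any relation $g^d=\sum h_if_i$, the coefficient of $(x_1\cdots x_d)^d$ in $h_1$ is $\pi^{-m}$. So $e(T)\geq d+1$ for every $K$.
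\end{remark}

\section{Descent for surjections of affinoid spaces}

\begin{lemma}\label{lem:conservative}
Let $A$ be an affinoid algebra. The functors $-\otimes^{\Lbb}_{A_{\sq}}(A_i)_{\sq}$ are jointly conservative in each of the following cases:
\begin{enumerate}
\item The $A_i$ form a rational covering.
\item The algebra $\prod_iA_i$ is affinoid and faithfully flat over $A$.
\item The algebra $\prod_iA_i$ is a cover that is finite over $A$.
\item The $A_i$ are the rings of the charts $\{|t_l|\leq|t_i|\text{ for all }l\}$ of a closed subspace of $\mathbb{P}^r_A$ that surjects onto $\Max A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is \cite[Proposition 3.34]{Mik23}, which allows any ring of integral elements. Case (2) is Theorem \ref{thm:flat}. Case (3) follows from Theorem \ref{thm:A} and (S1).

In case (4), suppose that $M$ vanishes over every $(A_j)_{\sq}$. By Theorem \ref{thm:A}, it suffices to show that $M$ vanishes over every $(A_i,A^\circ)_{\sq}$. The adic spectrum of $(A_i,A^\circ)$ is covered by the rational subsets
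$$\{|t_l/t_i|\leq|t_j/t_i|\text{ for all }l\},\qquad0\leq j\leq r.$$
The analytic ring of the $j$-th subset receives a map from $(A_j,A^\circ[t_0/t_j,\dots,t_r/t_j])_{\sq}=(A_j)_{\sq}$. We conclude as in (1).
\end{proof}

In this section, a \textit{formal algebra} is a topologically finitely presented $\Ocal_K$-algebra. It is \textit{admissible} if it is $\pi$-torsion-free. The letter $R$ now denotes an arbitrary admissible algebra. A map of formal algebras is called smooth or \'etale if it is so modulo every power of $\pi$.

\begin{lemma}\label{lem:content}
Let $R\to U$ be smooth, and suppose that $R/\pi\to U/\pi$ has geometrically integral fibers. For every $F\in U$, there are finitely many $R$-linear maps $\lambda_\mu\colon U\to R$ and elements $G_\mu\in U$ such that $F=\sum_\mu\lambda_\mu(F)G_\mu$.
\end{lemma}

\begin{proof}
The $R/\pi$-module $U/\pi$ is countably generated, and projective by \cite[I, Proposition 3.3.1]{RG71}. Lifting an idempotent, we see that $U$ is a direct summand of the completion of $\bigoplus_{\Nbb}R$. So it suffices to treat an element $(a_\nu)_\nu$ of this completion.

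The $a_\nu$ tend to $0$. They generate a closed ideal of the Noetherian ring $R[1/\pi]$, which is already generated by some $a_0,\dots,a_m$. By the open mapping theorem, $a_\nu=\sum_{\mu\leq m}h_{\nu\mu}a_\mu$ with $h_{\nu\mu}\to0$ as $\nu\to\infty$. After enlarging $m$, we may assume that all $h_{\nu\mu}$ lie in $R$. Take the coordinates for $\lambda_\mu$, and $G_\mu=(h_{\nu\mu})_\nu$.
\end{proof}

Assume for the moment that $K$ is algebraically closed. Then $\Max R[1/\pi]$ is the set $R(\Ocal_K)$ of $\Ocal_K$-points. For a closed point $z$ of $\Spec R/\pi$, the set $]z[$ of points reducing to $z$ is open and non-empty.

Let $M\in\Dcal(R[1/\pi]_{\sq})$. For a formal $R$-algebra $S$, we write $M|_S$ for the scalar extension of $M$ to $S[1/\pi]_{\sq}$. We say that $M$ \textit{vanishes near} $z$ if $M|_{R\langle1/g\rangle}=0$ for some $g\in R$ with $g(z)\neq0$. Smooth maps are open on special fibers, so Lemma \ref{lem:conservative}(2) gives:
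\begin{itemize}
\item[$(\ast)$] If $R\to U$ is smooth, its fiber over $z$ is non-empty, and $M|_U=0$, then $M$ vanishes near $z$.
\end{itemize}

\begin{proposition}\label{prop:local}
Suppose that $K$ is algebraically closed. Let $S$ be a formal $R$-algebra such that the image of $S(\Ocal_K)$ contains $]z[$. If $M|_S=0$, then $M$ vanishes near $z$.
\end{proposition}

\begin{proof}
The fiber $S_z$ of $\Spec S/\pi$ over $z$ is non-empty. We use induction on its dimension $n$, for all $R$, $z$, $S$ and $M$ simultaneously.

\textit{Step 1: d\'evissage.} By $(\ast)$, we may replace $(R,z)$ by an \'etale neighborhood. Apply \cite[I, Th\'eor\`eme 1.1.1]{RG71} to $R/\pi\to S/\pi$ at the points of $S_z$, and lift the resulting \'etale and smooth algebras. After such a replacement, we obtain finitely many diagrams $U_\alpha\to S_\alpha\leftarrow S$ of formal $R$-algebras with the following properties:
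\begin{itemize}
\item The $S_\alpha$ are \'etale over $S$, and their images cover $S_z$.
\item Each $U_\alpha$ is smooth over $R$. Modulo $\pi$, its fibers are geometrically integral of dimension $\leq n$.
\item Each map $U_\alpha\to S_\alpha$ is finite.
\end{itemize}
The last map lifts from its reduction by smoothness, and is finite by completeness. By Hensel's lemma, every point of $]z[$ lifts to some $S_\alpha$. These properties are preserved by base change. By Lemma \ref{lem:conservative}(3), we may pass to the reduced irreducible components of $R$, and so assume that $R$ is a domain.

Suppose that some $U_\alpha\to S_\alpha$ is injective. It is then a finite cover on generic fibers, so $M|_{U_\alpha}=0$, and $(\ast)$ finishes the proof. Otherwise, choose a non-zero element $F_\alpha$ in the kernel for each $\alpha$.

\textit{Step 2: blowing up.} Apply Lemma \ref{lem:content} to $F_\alpha$. Let $J_\alpha\subset R$ be the non-zero ideal generated by the elements $\lambda_{\alpha\mu}(F_\alpha)$. Let $\mathfrak Z$ be the $\pi$-adic completion of the blow-up of $\Spec R$ in $\prod_\alpha J_\alpha$. We embed it in a projective space by the products of these generators.

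Let $R'$ be the ring of a standard chart. It is admissible, and $J_\alpha R'=c_\alpha R'$ for some $c_\alpha$. The $c_\alpha$ are non-zero-divisors, because $R'$ is flat over the uncompleted chart \cite[\S8.2, Lemma 2]{Bos14}. In $U_\alpha\hotimes_RR'$ we have
$$F_\alpha=c_\alpha F'_\alpha,\qquad F'_\alpha=\sum_\mu\frac{\lambda_{\alpha\mu}(F_\alpha)}{c_\alpha}G_{\alpha\mu}.$$
The elements $\lambda_{\alpha\mu}(F'_\alpha)=\lambda_{\alpha\mu}(F_\alpha)/c_\alpha$ generate the unit ideal of $R'$. So $F'_\alpha$ is non-zero on every fiber over $\Spec R'/\pi$. These fibers are integral. Hence the fibers over $\Spec R'/\pi$ of
$$S'=\prod_\alpha(S_\alpha\hotimes_RR')/(F'_\alpha)$$
have dimension $<n$.

Let $z'$ be a closed point of $\Spec R'/\pi$ above $z$. Every point of $]z'[$ at which no $c_\alpha$ vanishes lifts to $S'$. Such points are dense in $]z'[$, and the image of $S'(\Ocal_K)$ is closed by Lemma \ref{lem:cover}. So this image contains $]z'[$. (In particular, Step 2 cannot occur when $n=0$.) Since $M|_{S'}=0$, the induction hypothesis shows that $M|_{R'}$ vanishes near $z'$.

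\textit{Step 3: conclusion.} The open sets found in Step 2 cover the fiber of $\mathfrak Z$ over $z$. By properness, they cover the preimage of $\operatorname{Spf}R\langle1/g\rangle$ for some $g$ with $g(z)\neq0$. The blow-up is surjective on $\Ocal_K$-points. Thus $M|_{R\langle1/g\rangle}=0$ by Lemma \ref{lem:conservative}(1) and (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (4)$\Rightarrow$(3) follows from Proposition \ref{prop:descent} and \cite[Proposition 3.27]{Mik23}, and (3)$\Rightarrow$(2) is clear. If $\mfrak\in\Max\pi_0A$ is not in the image, then the animated ring $(\pi_0A/\mfrak)\otimes^{\Lbb}_AB$ is zero. This gives (2)$\Rightarrow$(1). It remains to prove (1)$\Rightarrow$(4). We first assume that $A$ and $B$ are static.

We begin with conservativity. Let $K'$ be a completed algebraic closure of $K$. The morphism $A_{\sq}\to(A\hotimes_KK')_{\sq}$ is induced, by (S1) and Noether normalization, since the residue field of $K'$ is algebraic over $k$. Scalar extension along it is conservative by Theorem \ref{thm:A}. We may therefore check conservativity over $K'$. There it follows from Proposition \ref{prop:local}, applied to a formal model at all closed points, and from Lemma \ref{lem:conservative}(1).

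Write $B=A\langle y_1,\dots,y_m\rangle/(F_1,\dots,F_r)$. Let $\widetilde B$ be the corresponding derived quotient, and let $f$ be the morphism $A_{\sq}\to\widetilde B_{\sq}$. Then $f^*$ is conservative. By \cite[Theorem 4.10]{Mik22}, scalar extension to $A\langle y\rangle_{\sq}$ is $R\intHom_A(P_0,-)$ for an $A\langle y\rangle$-module $P_0$ that is compact over $A_{\sq}$. Tensoring $P_0$ with the dual Koszul complex of the $F_i$, we obtain a compact $P\in\Dcal(A_{\sq})$ with $f_*f^*\simeq R\intHom_A(P,-)$.

Put $Q=\cofib(P\to A)$. As in the proof of \cite[Lemma 5.5]{Mik23}, the map $P\to P\otimes Q$ is zero, and $f$ is descendable as soon as some $A\to Q^{\otimes n}$ is zero. Let $Q_\infty=\varinjlim_nQ^{\otimes n}$. Then $P\otimes Q_\infty=0$, so $f^*$ kills $R\intHom_A(Q_\infty,Q_\infty)$. By conservativity, $Q_\infty=0$. Since $A$ is compact, $A\to Q^{\otimes n}$ is zero for some $n$.

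Descendable morphisms are stable under composition, and $f$ is descendable whenever $gf$ is \cite[\S2.6]{Mann22}. The morphism $\widetilde B_{\sq}\to B_{\sq}$ is descendable by Lemma \ref{lem:rules}(3), which settles the static case. In general, the same lemma shows that the composite $A_{\sq}\to(\pi_0A)_{\sq}\to(\pi_0B)_{\sq}$ is descendable. It factors through $B_{\sq}$.
\end{proof}

\section{v-descent and the residue field}

We return to the notation $R$, $T_0$, $T$, $X$ of Section 3. For each $x\in\Max T$, let $H_x$ be a complete extension of the residue field of $x$, and put
$$B_0=\prod_{x\in\Max T}H_x^\circ.$$
Then $B_0[1/\pi]$ is a cover of $T$ with ring of power-bounded elements $B_0$. Every cover of $T$ maps to one of this form. We first prove a bound modulo $\pi^n$, valid for every $K$.

\begin{proposition}\label{prop:modn}
Let $n\geq1$ and $R_n=R/\pi^n$, and let $f_n\colon(R_n)_{\sq}\to(B_0/\pi^n)_{\sq}$ be the natural morphism. For every $M\in\Dcal((R_n)_{\sq})$, the map $\pi\epsilon_M^{2d+2}\colon\Kcal_{f_n}^{2d+2}M\to M$ is phantom.
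\end{proposition}

\begin{proof}
The ring $B_0/\pi^n$ is a filtered colimit of finitely presented $R_n$-algebras $C$, and solid scalar extension commutes with this colimit. So it suffices to fix one such $C$ and show that $\pi\colon M\to M$ factors through an object of level $\leq2d+2$ for $(R_n)_{\sq}\to C_{\sq}$.

Write $C=R[y_1,\dots,y_m]/(\pi^n,F_1,\dots,F_r)$, and put
$$\widetilde C=R[y_1,\dots,y_m,v_1,\dots,v_r]/(F_i-\pi^nv_i)_i.$$
There are $R$-algebra maps $C\to\widetilde C/\pi^n\widetilde C$ and $\widetilde C\to B_0$. The ring $\widetilde C[1/\pi]$ is a polynomial ring over $R[1/\pi]$. By the flattening theorem \cite[I, Th\'eor\`eme 5.2.2]{RG71}, there is a blow-up $Z\to\Spec R$, in a finitely generated ideal $J$ containing a power of $\pi$, over which the strict transform $Y$ of $\Spec\widetilde C$ is flat and finitely presented. The scheme $Z$ is flat and of finite type over $\Ocal_K$. So it is finitely presented, and its special fiber has dimension $d$.

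Let $Y_n\to Z_n$ be the reduction modulo $\pi^n$. Every closed point of $Z_n$ is the specialization of some $x\in\Max T$. The map $\widetilde C\to H_x^\circ$ gives an $H_x^\circ$-point of $Y$ whose special point lies above it. So the open image of $Y_n$ is all of $Z_n$, and $Y_n\to Z_n$ is an affine fppf cover.

The ideal $J\Ocal_X^+$ is invertible, so there is a map of ringed spaces $(X,\Ocal_X^+)\to Z$. Compose pullback along it with \eqref{eq:rho} and reduce modulo $\pi^n$. We find that multiplication by $\pi$ factors as
\begin{equation}\label{eq:split}
R_n\longrightarrow R\Gamma(Z_n,\Ocal)\longrightarrow R_n.
\end{equation}

The scheme $Z_n$ is quasi-projective of dimension $d$, so it is covered by affine open sets $U_0,\dots,U_d$. For non-empty $I\subset\{0,\dots,d\}$, put $U_I=\bigcap_{i\in I}U_i$. We claim that the natural map
\begin{equation}\label{eq:projection}
M\otimes^{\Lbb}_{R_n}R\Gamma(Z_n,\Ocal)\longrightarrow\varprojlim_I\,M\otimes^{\Lbb}_{(R_n)_{\sq}}\Ocal(U_I)_{\sq}
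\end{equation}
is an equivalence. This is the projection formula for proper maps of \cite{CM}, and it can be checked as follows. Both sides preserve colimits, so we may take $M=(R_n)_{\sq}[S]$, with $\Zbb_{\sq}[S]\cong\prod_\Sigma\Zbb$. Descend $Z_n$ and its covering to proper schemes $Z'$ over finitely generated subrings $R'\subset R_n$. Then \eqref{eq:projection} is the filtered colimit of the maps
$$\Bigl(\prod_\Sigma R'\Bigr)\otimes^{\Lbb}_{R'}R\Gamma(Z',\Ocal)\longrightarrow\prod_\Sigma R\Gamma(Z',\Ocal).$$
These are equivalences because $R\Gamma(Z',\Ocal)$ is pseudo-coherent.

An fppf map of discrete rings is descendable of index $\leq2$ for the solid structures \cite[Theorem 5.14]{Mik23}. Apply this to the restriction of $Y_n\to Z_n$ over $U_I$, whose source maps to $\Spec C$. By Lemma \ref{lem:level}(2), each term of the limit in \eqref{eq:projection} has level $\leq2$ for $(R_n)_{\sq}\to C_{\sq}$. The limit is a $(d+1)$-fold extension of shifts of finite sums of these terms, so it has level $\leq2d+2$. Tensoring \eqref{eq:split} with $M$ finishes the proof.
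\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Descent forces $B$ to be a cover, as in the proof of Theorem \ref{thm:B}. For the converse, by Propositions \ref{prop:descent} and \ref{prop:devissage}, it is enough to show that $w(T)\leq2N$, where $N=2d+2$. By Lemma \ref{lem:rules}(1), we need only treat the covers $B_0[1/\pi]$ above.

By the hypothesis on $k$, the ring $T_0$ is integral over $\Zbb[x]+T^{\circ\circ}$. So
$$\Acal\coloneqq(T_0,T_0)_{\sq}=(T_0,\Zbb[x])_{\sq}.$$
Consequently $\Acal[S]$ is the tensor product of $\Zbb[x][[t]]_{\sq}[S]$ with the module $T_0$ over $\Zbb[x][[t]]_{\sq}$, where $t$ acts by $\pi$. By (S2), every compact object of $\Dcal(\Acal)$ is $\pi$-adically complete and bounded above. This is the only use of the hypothesis on $k$.

For a finite subset $b\subset B_0$, let $\Kcal_b$ be the functor attached to $\Acal\to(B_0,\Zbb[x,b])_{\sq}$. Scalar extension along this morphism is the tensor product with $B_0$, followed by finitely many functors $L_a$. By (S1) and (S2), $\Kcal_b$ preserves the class of complete objects that are bounded above.

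Let $M$ be such an object. The reduction of $\Kcal_b^NM\to M$ modulo $\pi^n$ factors through $\Kcal^N_{f_n}(M/\pi^n)$. By Proposition \ref{prop:modn}, $\pi\epsilon_M^N$ is zero on $H^j((-/\pi^n)(\ast))$ for all $j$ and $n$. The same holds with $\Kcal_b^NM$ in place of $M$. By the Milnor sequence, the composite
$$\pi^2\epsilon_M^{2N}\colon\Kcal_b^{2N}M\longrightarrow M$$
is zero on $H^0((-)(\ast))$.

This applies to all compact $M$, and hence to all $M\in\Dcal(\Acal)$ by passing to filtered colimits. Now take the colimit over $b$, and restrict to objects on which $\pi$ is invertible. For $f\colon T_{\sq}\to B_0[1/\pi]_{\sq}$ and every $M\in\Dcal(T_{\sq})$, we find that $\Kcal_f^{2N}M\to M$ is zero on $H^0((-)(\ast))$. Applying this to $R\intHom(P,M)$ for compact $P$ and using (S3), we get $w(f)\leq2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $T=K\langle x\rangle$, $B_1=K\langle x^{\pm1}\rangle$ and $B_2=\Ocal_K[[x]][1/\pi]$, where $\Ocal_K[[x]]$ has the $\pi$-adic topology. Points of $\Max T$ with $|x|=1$ lift to $B_1$, and the others lift to $B_2$. So $B_1\times B_2$ is a cover.

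Since $k$ is not algebraic over a finite field, there is a finitely generated subring $\Lambda\subset\Ocal_K$ whose image $\overline\Lambda\subset k$ is $\Zbb$ or a polynomial ring $\mathbb{F}_p[t]$. Choose $a_j\in\Lambda$ for $j\in\Nbb$ whose images are pairwise non-associated primes of $\overline\Lambda$. Each $a_j$ is a unit of $\Ocal_K$. Let $V$ be the $T$-module $c_0(\Nbb,K)$, with $x$ acting by $a_j$ on the $j$-th coordinate. Put
$$E=\cofib\bigl(u-x\colon\Zbb[[u]]\otimes^{\Lbb}_{\Zbb_{\sq}}T\to\Zbb[[u]]\otimes^{\Lbb}_{\Zbb_{\sq}}T\bigr),\qquad M'=E\otimes^{\Lbb}_{(T,\Zbb)_{\sq}}V,$$
and let $M=L_{T_0}M'\in\Dcal(T_{\sq})$.

We first check that $M$ vanishes over both factors. Over $B_1$, the object $E$ becomes $E_{1/x}$. It vanishes over $(B_1)_{\sq}$ because $1/x\in B_1^\circ$. The module $V$ is the cofiber of the diagonal operator $(x-a_j)_j$ on $c_0(\Nbb,T)$. This operator is invertible on $c_0(\Nbb,B_2)$, since each $x-a_j$ is a unit of $\Ocal_K[[x]]$. So $V$ vanishes over $B_2$ by (S2).

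Suppose that $M=0$. By (S1), $M$ is the filtered colimit of the objects $L_{\Lambda'[x]}M'$, where $\Lambda'$ runs over the finitely generated rings with $\Lambda\subset\Lambda'\subset\Ocal_K$. So the element $1\otimes(\pi^j)_j$ of $M'$ vanishes in $L_{\Lambda'[x]}M'$ for a single $\Lambda'$. Projecting to the $j$-th coordinate, we see that $\pi^j=0$ in the $K$-algebra $L_{\Lambda'}E_{1/a_j}$, where $E_{1/a_j}$ is formed over $K$. This algebra is therefore zero.

It follows that every $(K,\Lambda')_{\sq}$-module is $\Zbb[1/a_j]_{\sq}$-complete. By (S1), $1/a_j$ is integral over $\Lambda'+K^{\circ\circ}$. Thus every $a_j$ is invertible in the image of $\Lambda'$ in $k$. But that image is a finitely generated domain containing $\overline\Lambda$. By generic freeness, only finitely many primes of $\overline\Lambda$ become units in it. This contradiction shows that $M\neq0$.
\end{proof}

\end{document}
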